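# Exact exit-time asymptotics for stable processes in parabola-shaped regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Bogdan found the critical integrability exponent $p_0$ of the exit time $\tau$ of the isotropic stable process from a parabola-shaped region. We prove that $\mathbb P_x(\tau>t)\sim K\,\mathbb E_x\tau\;t^{-p_0}$ with an explicit constant $K$. We also find the asymptotics of the Dirichlet heat kernel and the Yaglom limit. The results extend to widening horns with star-shaped cross-sections, including horns of logarithmic width. They rest on a strong ratio limit theorem valid in every open set with no spectral gap.

## 1. Introduction

Let $d\ge2$ and $0<\alpha<2$. Let $X=(X^1,\tilde X)$ be the Lévy process in $\mathbb R\times\mathbb R^{d-1}$ with characteristic exponent $|\xi|^\alpha$. Its Lévy density is
$$\nu(y)=A|y|^{-d-\alpha},\qquad A=\frac{2^\alpha\,\Gamma((d+\alpha)/2)}{\pi^{d/2}\,|\Gamma(-\alpha/2)|}.$$
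For an open set $U$, let $\tau_U$ be the exit time, $p^U_t$ the Dirichlet heat kernel, $P_t^U$ the killed semigroup, and $\lambda(U)$ the bottom of the Dirichlet spectrum. For the set $D$ under study we write
$$\tau=\tau_D,\qquad P_t=P^D_t,\qquad V(x)=\mathbb E_x\tau,\qquad \langle u,v\rangle=\int_Duv.$$
We put $\kappa=d-1+\alpha$. The symbol $\sim$ means that the ratio tends to $1$ as $t\to\infty$.

### Previous results

For $0<\beta<1$ let $\mathcal P_\beta=\{x_1>0,\ |\tilde x|<x_1^\beta\}$. Bañuelos and Bogdan [1] proved that for $D=\mathcal P_\beta$,
$$\mathbb E_x\tau^p<\infty\iff p<p_0:=\frac{(d-1)(1-\beta)+\alpha}{\alpha\beta}.$$
Méndez-Hernández [11] extended this to regions $\{x_1>0,\ |\tilde x|<f(x_1)\}$ with $f$ concave and unbounded. He gave upper and lower bounds for $\mathbb P_x(\tau>t)$, sharp enough to determine the critical exponent for $f(r)=r^\beta\log^\gamma(1+r)$. To my knowledge these are the best results for such regions, and no asymptotic equivalent of the tail or of the heat kernel has been found.

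Exact asymptotics and a Yaglom limit are known for Lipschitz cones [5], where scale invariance is available. Two-sided heat kernel estimates are known for horns that narrow at infinity [7]. For arbitrary open sets, Kwaśnicki, Mariano, Panzo and Wang [10] recently proved that $t^{-1}\log\mathbb P_x(\tau>t)\to-\lambda(D)$. For all the sets considered here, that limit is $0$.

### New results

For a bounded open set $\Omega\subset\mathbb R^{d-1}$, let $\eta$ be the exit time of the $(d-1)$-dimensional stable process $\tilde X$ from $\Omega$. Put
$$q(t,z)=\mathbb P_z(\eta>t),\qquad Q(t)=\int_\Omega q(t,z)\,dz.$$

**Theorem 1 (parabola-shaped regions).** *Let $D=\mathcal P_\beta$ and let $\Omega$ be the unit ball. Put $p_1=p_0+\frac{d+\alpha}{\alpha\beta}$ and*
$$K=\frac{A}{\alpha\beta p_0}\int_\Omega\mathbb E_z\eta^{p_0}\,dz,\qquad K'=\frac{A^2}{\alpha\beta p_1}\int_\Omega\mathbb E_z\eta^{p_1}\,dz.$$
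*Then for all $x,y\in D$,*
$$\mathbb P_x(\tau>t)\sim K\,V(x)\,t^{-p_0},\qquad p^D_t(x,y)\sim K'\,V(x)V(y)\,t^{-p_1}.$$
*In particular, $(p_0-p)\,\mathbb E_x\tau^p\to p_0KV(x)$ as $p\uparrow p_0$.*

*Under $\mathbb P_x(\,\cdot\mid\tau>t)$, the law of $(t^{-1/(\alpha\beta)}X^1_t,\ t^{-1/\alpha}\tilde X_t)$ converges in total variation to the law on $\mathcal P_\beta$ with density*
$$K^{-1}A\,u_1^{-d-\alpha}\,q\big(u_1^{-\alpha\beta},\,u_1^{-\beta}\tilde u\big).$$

More generally, let $\Omega\ni0$ be bounded, open and star-shaped about $0$. Let $r_0\ge 1$, and let $f:[r_0,\infty)\to(0,\infty)$ be continuous, strictly increasing and unbounded. An open set $D$ is a *horn* if $D\cap\{x_1\le r_0\}$ is bounded and
$$D\cap\{x_1>r_0\}=\{x_1>r_0,\ \tilde x\in f(x_1)\Omega\}.$$
Define
$$\Lambda(r)=\frac{f(2r)}{f(2r)-f(r)},\qquad \Theta(r)=\Lambda(r)^{d+4}\Big(\frac{f(r)}r\Big)^{\kappa}.$$
We assume
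$$\lim_{r\to\infty}\Theta(r)=0,\qquad \int_{r_0}^\infty\Theta(r)\,\frac{dr}r<\infty.\tag{H}$$
This holds for every regularly varying profile of index in $(0,1)$. It also holds for $(\log r)^\gamma$ with $\gamma>0$, for $\log\log r$, and for $r(\log r)^{\gamma}$ with $\gamma<-1/\kappa$.

For $j=1,2$ put
$$H_j(a,t)=A^j\int_a^\infty r^{-j(d+\alpha)}f(r)^{d-1}\,Q\big(tf(r)^{-\alpha}\big)\,dr,\qquad H_j(t)=H_j(r_0,t).$$
Also put
$$\Phi_t(y)=A\,y_1^{-d-\alpha}\,q\big(tf(y_1)^{-\alpha},\,\tilde y/f(y_1)\big)\,\mathbf 1_{\{y_1>r_0\}},$$
so that $\int\Phi_t=H_1(t)$.

**Theorem 2 (horns).** *Let $D$ be a horn satisfying (H). Then $V$ is finite, and for all $x,y\in D$,*
$$\mathbb P_x(\tau>t)\sim V(x)H_1(t),\qquad p_t^D(x,y)\sim V(x)V(y)H_2(t),$$
$$\|p^D_t(x,\cdot)-V(x)\Phi_t\|_{L^1}=o(H_1(t)).$$

The next theorem requires no regularity, connectedness or particular shape.

**Theorem 3 (arbitrary open sets).** *Let $D\subset\mathbb R^d$ be a nonempty open set with $\lambda(D)=0$.*

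*(a) There is a function $h:D\to(0,\infty)$ such that for all $x,y,x',y'\in D$,*
$$\frac{\mathbb P_x(\tau>t)}{\mathbb P_{x'}(\tau>t)}\to\frac{h(x)}{h(x')},\qquad \frac{p^D_t(x,y)}{p^D_t(x',y')}\to\frac{h(x)h(y)}{h(x')h(y')}.$$
*If $V\equiv\infty$ on $D$, then $h$, extended by zero, is $\alpha$-harmonic in $D$. Otherwise $V$ is finite everywhere and one can take $h=V$.*

*(b) Suppose that $V$ is finite. Let $w\ge0$ be a bounded function on $D$ with $w(y)/\nu(y)\to1$ as $|y|\to\infty$. Then $c_w:=(1+\langle w,V\rangle)^{-1}>0$, and for all $x,y\in D$,*
$$\|p_t^D(x,\cdot)-c_wV(x)P_tw\|_{L^1}=o(\langle w,P_t1\rangle),$$
$$p^D_t(x,y)\sim c_w^2\,V(x)V(y)\,\langle w,P_tw\rangle.$$

The second limit in (a) is the analogue, for these operators, of Davies' strong ratio limit conjecture; see [12]. Part (b) gives an exact form to the observation in [1] that the process goes far into $\mathcal P_\beta$ "mostly" by a direct jump.

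## 2. Known facts

We use the following facts. For background on (F1)–(F3), see [3, 4].

**(F1)** The kernel $p_t^U$ is symmetric, positive on $U\times U$ and zero elsewhere. It increases with $U$, and
$$p^U_t(x,y)\le p_t(x-y)\le C\min(t^{-d/\alpha},\,t|x-y|^{-d-\alpha}).$$
For a half-space $\mathbb H$ and all $t>0$, by [3],
$$p_t^{\mathbb H}(x,y)\le C\,t^{-1/2}\operatorname{dist}(x,\mathbb H^c)^{\alpha/2}\,p_t(x-y).$$

**(F2)** If $U$ is bounded, then $\lambda(U)>0$ is a simple isolated eigenvalue with a bounded positive eigenfunction. For $\Omega$ and the process $\tilde X$, denote the eigenvalue by $\lambda$ and the $L^2$-normalized eigenfunction by $\varphi$. Then
$$q(t,z)\le Ce^{-\lambda t},\qquad \|\varphi\|_1^2\le e^{\lambda t}Q(t)\le|\Omega|,\qquad e^{\lambda t}Q(t)\to\|\varphi\|_1^2.$$

**(F3)** (Ikeda–Watanabe formula.) Under $\mathbb P_x$, the law of $(\tau_U,X_{\tau_U})$ on $(0,\infty)\times(\overline U)^c$ has density
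$$(s,z)\mapsto\int_Up^U_s(x,y)\,\nu(z-y)\,dy.$$
If $U$ is a ball or a half-space and $x\in U$, then $X_{\tau_U}\notin\partial U$ almost surely.

**(F4)** ([4, Lemma 7], with scaling.) Let $U\subset B_R=B(0,R)$ be open. Let $g\ge0$ vanish on $B_R$, and put $u(x)=\mathbb E_xg(X_{\tau_U})$ for $x\in\mathbb R^d$. Then for $x\in U\cap B_{R/2}$,
$$C_0^{-1}u(x)\le\mathbb E_x\tau_U\int_{|z|>R/2}u(z)\nu(z)\,dz\le C_0\,u(x),$$
where $C_0$ depends only on $d$ and $\alpha$.

## 3. Proof of Theorem 3

We first show that bounded time shifts are negligible. We then use compactness and uniqueness of limit points, a classical scheme for ratio limits (compare [9, 12]).

### 3.1. Time shifts

The counting argument below is in the spirit of the ratio limit theorems for uniformly aperiodic Markov chains [8, 9].

**Lemma 4.** *For all $S,\delta>0$ there is $c>0$ such that*
$$|P_{t+s}g-P_tg|\le\delta P_tg+e^{-ct}$$
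*whenever $0\le g\le1$, $0\le s\le S$ and $t\ge1/c$.*

*Proof.* We may assume $\delta<1/2$. Let $|s|\le S$ and $T\ge4S$. The spectral theorem gives $\|P_{T/2+s}-P_{T/2}\|_{2\to2}\le CS/T$. Also $\|p^D_{T/4}(x,\cdot)\|_2^2\le CT^{-d/\alpha}$. Hence
$$|p^D_{T+s}(x,y)-p^D_T(x,y)|\le CS\,T^{-1-d/\alpha}.$$
Use this for $|y-x|\le LT^{1/\alpha}$ and (F1) elsewhere. We get
$$\sup_x\int|p^D_{T+s}(x,y)-p^D_T(x,y)|\,dy\le CSL^d/T+CL^{-\alpha}.$$
Choose $L$, and then $T$, so that the right side is at most $4^{-1/\delta}$.

Let $G$ be the operator with kernel $\min(p_T^D,p^D_{T+s})$, and let $N=P_T-G$. Both are positive operators. On bounded functions, $\|G\|\le1$ and $\|N\|\le4^{-1/\delta}$.

Write $t=nT+r$ with $n\ge1$ and $0\le r<T$. Then $P_tg=\sum_WWP_rg$, where $W$ runs over the $2^n$ words of length $n$ in the letters $G,N$. For each $i\le n$,
$$P_{t+s}g=P_T^{i-1}P_{T+s}P_T^{n-i}P_rg\ge\sum_{W:\,W_i=G}WP_rg.$$
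Average over $i$. Each word with at most $\delta n$ letters $N$ receives weight at least $1-\delta$. The other words contribute at most $2^n4^{-n}$ to $P_tg$. Therefore
$$P_{t+s}g\ge(1-\delta)P_tg-2^{-\lfloor t/T\rfloor}\qquad(t\ge T,\ |s|\le S).$$
Apply this also with $(t+s,-s)$ in place of $(t,s)$, and rename $\delta$. ∎

### 3.2. The possible limits

Let $\omega(y)=A(1+|y|)^{-d-\alpha}$ and $\tau_R=\tau_{D\cap B_R}$. Consider pairs $(v,m)$, where $m\ge0$ is a number and $v\ge0$ is a function that is bounded on bounded sets, vanishes off $D$, and has $\langle\omega,v\rangle<\infty$. Call such a pair *admissible* if
$$v(x)=\mathbb E_xv(X_{\tau_R})+m\,\mathbb E_x\tau_R\qquad(R>0,\ x\in D\cap B_R).\tag{1}$$
Call it *normalized* if, in addition, $\langle\omega,v\rangle+m=1$.

**Lemma 5.** *There is at most one normalized pair, and for it $v>0$ on $D$. If $V\equiv\infty$ on $D$, then $m=0$. Otherwise $m>0$ and $v=mV$.*

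*Proof.* Let $(v,m)$ be admissible. If $m>0$, then $v>0$ on $D$ by (1). If $m=0$, then (F4) gives
$$C_0^{-1}v(x)\le\mathbb E_x\tau_R\int_{|z|>R/2}v\nu\le C_0v(x)\qquad(x\in D\cap B_{R/2}),\tag{2}$$
so $v$ is either zero or positive throughout $D$. Thus $v>0$ on $D$ for a normalized pair.

Suppose that $(v,m)$ is normalized and $V(x)<\infty$ for some $x\in D$. By (1), the function $y\mapsto\mathbb E_yv(X_{\tau_R})$ is at most $v$. Hence (F4) gives
$$\mathbb E_xv(X_{\tau_R})\le C_0V(x)\int_{|z|>R/2}v\nu\longrightarrow0\qquad(R\to\infty).$$
So $v(x)=mV(x)$, and therefore $m>0$. By (1), $mV\le v<\infty$ everywhere, so the same argument applies at every point. Thus $v=mV$, and the normalization determines $m$.

Suppose now that $V\equiv\infty$ on $D$. Then (1) forces $m=0$. Let $(v,0)$ and $(v',0)$ be normalized. Put $c=\inf_Dv/v'$ and $u=v-cv'$. The pair $(u,0)$ is admissible. Applying (2) to $u$ and $v'$, and letting $R\to\infty$, gives
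$$\sup_Du/v'\le C_0^4\inf_Du/v'=0.$$
So $v=cv'$, and $c=1$ by normalization. ∎

### 3.3. Convergence

**Proposition 6.** *Let $\lambda(D)=0$. Then a normalized pair $(h,m)$ exists. Let $t_n\to\infty$ and $0\le g\le g_n\le1$, where $g$ is not a.e. zero on $D$. Put*
$$v_n=\frac{P_{t_n}g_n}{\langle\omega,P_{t_n}g_n\rangle}.$$
*Then $v_n\to h$ pointwise. Moreover, if $k\in L^1(D)$ and $k(y)/\nu(y)\to k_\infty\in\mathbb R$ as $|y|\to\infty$ in $D$, then*
$$\langle k,v_n\rangle\to\langle k,h\rangle+k_\infty m.\tag{3}$$

*Proof.* Let $\varphi_R$ be the ground state of $D\cap B_R$. Since $\omega\ge c_R\varphi_R$ for some $c_R>0$,
$$\langle\omega,P_tg\rangle\ge c_R\,e^{-\lambda(D\cap B_R)t}\langle\varphi_R,g\rangle.$$
Here $\langle\varphi_R,g\rangle>0$ for large $R$, and $\lambda(D\cap B_R)\downarrow\lambda(D)=0$. So the denominator of $v_n$ decays more slowly than every exponential in $t_n$. By Lemma 4, for each $S$ there are $\delta_n\to0$ with
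$$|P_sv_n-v_n|\le\delta_n(v_n+1)\quad\text{on }\mathbb R^d,\qquad0\le s\le S.\tag{4}$$

By (F1) and $\langle\omega,v_n\rangle=1$, we have $P_1v_n(x)\le C(1+|x|)^{d+\alpha}$. With (4), this shows that $(v_n)$ is uniformly bounded on bounded sets.

Every subsequence therefore has a further subsequence that converges weak-$*$ in each $L^\infty(B_R)$ to some $v\ge0$. We work along it, and put $m=1-\langle\omega,v\rangle\ge0$. For $k$ as in the statement, $k-k_\infty\omega$ is integrable and is $o(\omega)$ at infinity. Hence
$$\langle k,v_n\rangle=k_\infty+\langle k-k_\infty\omega,v_n\rangle\to\langle k,v\rangle+k_\infty m.\tag{5}$$

Fix $x\in D\cap B_R$ and $S>0$, and let $\zeta=S\wedge\tau_R$. The strong Markov property gives $P_Sv_n(x)=\mathbb E_x[(P_{S-\zeta}v_n)(X_\zeta)]$. Applying (4) to both sides,
$$|v_n(x)-\mathbb E_xv_n(X_\zeta)|\le\delta_n\big(v_n(x)+\mathbb E_xv_n(X_\zeta)+2\big).$$
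On $\{X_\zeta\in D\}$, the time $\zeta$ equals $S$ or $\tau_{B_R}$. So the law of $X_\zeta$, restricted to $D$, has a density $k$. By (F3), for $z\in D$ with $|z|>R$,
$$k(z)=\int_0^S\!\!\int p_s^{D\cap B_R}(x,y)\,\nu(z-y)\,dy\,ds.$$
Thus $k(z)/\nu(z)\to\mathbb E_x\zeta$, and (5) gives
$$v_n(x)\to\langle k,v\rangle+m\,\mathbb E_x\zeta.$$

In particular $v_n$ converges at every point. By bounded convergence its limit is a version of $v$, which we now adopt. Then
$$v(x)=\mathbb E_xv(X_{S\wedge\tau_R})+m\,\mathbb E_x(S\wedge\tau_R).$$
Since $v$ is bounded on $B_R$, letting $S\to\infty$ gives (1). So $(v,m)$ is normalized. By Lemma 5 it does not depend on the subsequence, or on $(t_n,g_n)$. The proposition follows. ∎

*Proof of Theorem 3.* By Proposition 6, $P_tg(x)/P_tg(x')\to h(x)/h(x')$ for every bounded $g\ge0$ that is not a.e. zero on $D$. Take $g=1$, then take $g=p_1^D(\cdot,y)$ and use symmetry. Together with Lemma 5, this proves (a).

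In (b), $h=mV$ with $m>0$. Since $w\le C\omega$, we have $\langle w,V\rangle<\infty$. By (3), $\langle w,v_n\rangle\to m/c_w$, and so
$$P_{t_n}g_n(x)\sim c_wV(x)\,\langle w,P_{t_n}g_n\rangle.\tag{6}$$
As the sequences are arbitrary,
$$\sup_{1/2\le g\le1}\big|P_tg(x)-c_wV(x)\langle P_tw,g\rangle\big|=o(\langle w,P_t1\rangle).$$
Every function with values in $[-1,1]$ has the form $4g-3$ with $1/2\le g\le1$. This gives the $L^1$ statement.

Finally, apply (6) to constant multiples of $p_1^D(\cdot,y)$ and of $w$:
$$p_t^D(x,y)\sim c_wV(x)\,P_tw(y)\sim c_w^2V(x)V(y)\langle w,P_tw\rangle.\qquad∎$$

## 4. First passage in a cylinder

Put
$$Z_b=\mathbb R\times b\Omega,\qquad \sigma_\ell=\inf\{t:X^1_t\ge\ell\},\qquad\Psi(s)=(1+s)^{d+3}e^{-\lambda s}.$$
By scaling and (F2),
$$\mathbb P_y(\tau_{Z_b}>t)=q(tb^{-\alpha},\tilde y/b)\le Ce^{-\lambda t/b^\alpha}.\tag{7}$$
The next lemma is a space-time version of the Poisson kernel bound for cylinders used in [1].

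**Lemma 7.** *Let $y\in Z_b$ and $\ell>y_1$. Under $\mathbb P_y$, on the event $\{\sigma_\ell\le\tau_{Z_b}\}$, the pair $(\sigma_\ell,X_{\sigma_\ell})$ has a density on $\{s>0,\ z_1>\ell\}$ bounded by*
$$C\,\Psi(s/b^\alpha)\,(z_1-y_1)^{-d-\alpha}\Big[1+\Big(\frac b{z_1-\ell}\Big)^{\alpha/2}\Big].$$

*Proof.* By scaling we may take $b=1$. Let $U=Z_1\cap\{x_1<\ell\}$. We claim that for $x\in U$,
$$p_s^U(y,x)\le C\,\Psi(s)\,|x-y|^{-d-\alpha}(\ell-x_1)^{\alpha/2}.\tag{8}$$

Let $n=\lceil s\rceil$ and $u=s/n\le1$. Write $p_s^U(y,x)$ as the integral of $\prod_{i=1}^np_u^U(z_{i-1},z_i)$ over chains $y=z_0,z_1,\dots,z_n=x$. In every chain some step, say the $i$th, has length at least $|x-y|/n$.

If $i=n$, the half-space bound in (F1) shows that this factor is at most $Cn^{d+\alpha}|x-y|^{-d-\alpha}(\ell-x_1)^{\alpha/2}$. By (7), the other factors integrate to at most $Ce^{-\lambda s}$.

If $i<n$, this factor is at most $Cn^{d+\alpha}|x-y|^{-d-\alpha}$. The other factors integrate to at most
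$$\mathbb P_y(\tau_U>(i-1)u)\;\mathbb P_x(\tau_U>(n-i)u).$$
In this case $u\ge1/2$, so (F1) gives $\mathbb P_x(\tau_U>u)\le C(\ell-x_1)^{\alpha/2}$. By the Markov property and (7), the displayed product is at most $Ce^{-\lambda s}(\ell-x_1)^{\alpha/2}$.

Summing over $i$ proves (8), since $n^{d+\alpha+1}\le(1+s)^{d+3}$.

By (F3), the density in the lemma equals $\int_Up^U_s(y,x)\nu(z-x)\,dx$. By (7), the region $|z-x|\ge|z-y|/2$ contributes at most $Ce^{-\lambda s}|z-y|^{-d-\alpha}$. In the remaining region $|x-y|\ge|z-y|/2$. There we use (8) and
$$\int_{x_1<\ell}(\ell-x_1)^{\alpha/2}\nu(z-x)\,dx=C\int_0^\infty\frac{v^{\alpha/2}\,dv}{(v+z_1-\ell)^{1+\alpha}}=C'(z_1-\ell)^{-\alpha/2}.$$
Since $|z-y|\ge z_1-y_1$, the lemma follows. ∎

## 5. Proof of Theorem 2

### 5.1. Preparations

Let $D$ be a horn satisfying (H). It contains arbitrarily large balls, so $\lambda(D)=0$. Since $\Lambda\ge1$, we have $f(r)/r\to0$.

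Put $\lambda_r=\lambda f(r)^{-\alpha}$. For fixed $a$, (F2) gives $H_j(t)-H_j(a,t)\le Ce^{-\lambda_at}$ and $H_j(a,t)\ge c_ae^{-\lambda_{2a}t}$. Hence
$$H_j(a,t)\sim H_j(t).\tag{9}$$
We may therefore enlarge $r_0$ so that
$$D_r:=D\cap\{x_1<r\}\subset Z_{f(r)}\qquad(r\ge r_0).$$
Write $p^{[r]}_t$ and $P^{[r]}_t$ for the heat kernel and semigroup of $D_r$. For $a\ge r_0$ put
$$w_a(y)=Ay_1^{-d-\alpha}\mathbf 1_{\{y\in D,\ y_1>a\}}.$$
Each $w_a$ is bounded, and $w_a/\nu\to1$ at infinity in $D$.

We need two elementary estimates. Since $1-u^\alpha\ge(\alpha\wedge1)(1-u)$ on $[0,1]$,
$$\lambda_r-\lambda_{2r}\ge\frac{c}{f(r)^\alpha\Lambda(r)}.\tag{10}$$
Next, use $f(r)\le f(4r)$, substitute $\rho=4r$, and apply (F2). This gives
$$\int_a^\infty r^{-j(d+\alpha)}f(r)^{d-1}e^{-\lambda_{4r}t}\,dr\le CH_j(a,t).\tag{11}$$
The same bound then holds with $\lambda_{2r}$ in place of $\lambda_{4r}$.

The main estimate is uniform in time.

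**Proposition 8.** *Let $\varepsilon>0$. For all sufficiently large $M$ and all $t>0$,*
$$\|P_tw_M-\Phi_t\mathbf 1_{\{y_1>M\}}\|_{L^1}\le\varepsilon H_1(M,t),$$
$$|\langle w_M,P_tw_M\rangle-H_2(M,t)|\le\varepsilon H_2(M,t).$$

To prove it, fix $\theta\in(1,2]$ and $M\ge r_0$. Constants may depend on $d,\alpha,D$. Those written $C_\theta$ may also depend on $\theta$. None depends on $M$, $a$ or $t$. For $a\ge M$ put
$$F_1(a,t)=\langle w_a,P_t1\rangle,\qquad F_2(a,t)=\langle w_a,P_tw_M\rangle.$$
By (H),
$$\varepsilon_M:=\sup_{r\ge M}\Theta(r)+\int_M^\infty\Theta(r)\frac{dr}r\longrightarrow0\qquad(M\to\infty).$$

### 5.2. Upper bound

**Step 1: paths that move far to the right.** Let $y\in D$ with $y_1=r>r_0$, and let $g\ge0$ be bounded. We claim that
$$(P_t-P_t^{[\theta r]})g(y)\le C_\theta\int_0^t\Psi\big(s/f(2r)^\alpha\big)\,\langle w_r,P_{t-s}g\rangle\,ds.\tag{12}$$
For $\ell\in I=[\frac{1+\theta}2r,\ \theta r]$, the left side is at most
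$$(P_t-P^{[\ell]}_t)g(y)=\mathbb E_y\big[(P_{t-\sigma_\ell}g)(X_{\sigma_\ell});\ \sigma_\ell\le t,\ \sigma_\ell<\tau\big].$$
On this event $\sigma_\ell\le\tau_{Z_b}$ with $b=f(2r)$, so Lemma 7 applies. For $z_1>\ell$ we have $z_1-r\ge c_\theta z_1$.

We remove the singularity at $z_1=\ell$ by averaging over $\ell$, a device from [2]:
$$\frac1{|I|}\int_I\Big(\frac b{z_1-\ell}\Big)^{\alpha/2}\mathbf 1_{\{\ell<z_1\}}\,d\ell\le C\Big(\frac b{|I|}\Big)^{\alpha/2}\le C_\theta.$$
Since $P_{t-s}g$ vanishes off $D$, this proves (12).

**Step 2: a closed inequality.** Define
$$\mathcal TF(a,t)=\int_M^\infty r^{-d-\alpha}f(r)^{d-1}\int_0^t\Psi\big(s/f(2r)^\alpha\big)\,F(r\vee a,\,t-s)\,ds\,dr.$$
We show that for $j=1,2$ and $a\ge M$,
$$F_j(a,t)\le\theta^{3(d+\alpha)}H_j(a,t)+C_\theta\,\mathcal TF_j(a,t).\tag{13}$$
Since $D_{\theta r}\subset Z_{f(\theta r)}$, the identity in (7) gives
$$\begin{aligned}\int w_a(y)^j\,P_t^{[\theta y_1]}1(y)\,dy&\le A^j\int_a^\infty r^{-j(d+\alpha)}f(\theta r)^{d-1}Q\big(tf(\theta r)^{-\alpha}\big)\,dr\\&\le\theta^{j(d+\alpha)}H_j(a,t).\end{aligned}\tag{14}$$
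For $j=1$, (13) follows from (14) and from (12) with $g=1$.

For $j=2$, integrate the following inequality against $w_a(y)w_M(z)\,dy\,dz$:
$$p_t^D(y,z)\le p_t^{[\theta(y_1\wedge z_1)]}(y,z)+(p^D_t-p_t^{[\theta y_1]})(y,z)+(p^D_t-p_t^{[\theta z_1]})(y,z).$$

- The first term is at most $p_t^{[\theta y_1]}(y,z)$. It vanishes unless $y_1<\theta z_1$, and in that case $w_M(z)\le\theta^{d+\alpha}Ay_1^{-d-\alpha}$. By (14), it contributes at most $\theta^{3(d+\alpha)}H_2(a,t)$.
- The second term contributes at most $C_\theta\mathcal TF_2(a,t)$, by (12) with $g=w_M$.
- For the third term, use symmetry and apply (12) at $z$ with $g=w_a$. For $r,a\ge M$ we have $\langle w_r,P_sw_a\rangle\le F_2(r\vee a,s)$. So this term also contributes at most $C_\theta\mathcal TF_2(a,t)$.

**Step 3: $\mathcal T$ is small on $H_j$.** If $\rho\ge r$ and $s\le t$, then
$$Q\big((t-s)f(\rho)^{-\alpha}\big)\le Ce^{-\lambda_{4\rho}(t-s)}\le Ce^{-\lambda_{4\rho}t}e^{\lambda_{4r}s}.$$
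By (11), it follows that $H_j(r\vee a,t-s)\le Ce^{\lambda_{4r}s}H_j(a,t)$. By (10),
$$\int_0^\infty\Psi\big(s/f(2r)^\alpha\big)\,e^{\lambda_{4r}s}\,ds\le Cf(2r)^\alpha\Lambda(2r)^{d+4}.$$
Therefore
$$\mathcal TH_j(a,t)\le CH_j(a,t)\int_M^\infty\Theta(2r)\frac{dr}r\le C\varepsilon_MH_j(a,t).\tag{15}$$

**Step 4: absorbing the error.** Let $S_T$ be the supremum of $F_j(a,t)/H_j(a,t)$ over $a\ge M$ and $0\le t\le T$. We check that it is finite. We have $P_t1\le1$. By (F1), $P_tw_M\le C\,p_t*\omega\le C_T\,\omega$ for $t\le T$. Hence $F_j(a,t)\le C_TH_j(a,0)$. On the other hand, $H_j(a,t)\ge|\Omega|^{-1}Q(Tf(r_0)^{-\alpha})H_j(a,0)$.

By (13) and (15), $S_T\le\theta^{3(d+\alpha)}+C_\theta\varepsilon_MS_T$, with $C_\theta$ independent of $T$. So for large $M$ and all $t>0$,
$$F_j(M,t)\le\frac{\theta^{3(d+\alpha)}}{1-C_\theta\varepsilon_M}\,H_j(M,t).\tag{16}$$

### 5.3. Lower bound

For $y$ with $y_1=\theta\rho$ and $\rho>M$, put
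$$b=f(\rho),\qquad L=(\theta-1)\rho,\qquad W=(y_1-L,\,y_1+L)\times b\Omega.$$
Then $W\subset D\cap\{z_1>M\}$. Let $\chi_t(y)=\mathbb P_y(\tau_W>t)$, and set $\chi_t(y)=0$ for $y_1\le\theta M$.

On $W$ we have $z_1\le\theta y_1$, because $2\theta-1\le\theta^2$. Also $W\subset Z_{f(y_1)}$. Hence the function $\psi_t=\theta^{-d-\alpha}w_M\chi_t$ satisfies
$$\psi_t\le P_tw_M,\qquad\psi_t\le\Phi_t\mathbf 1_{\{y_1>M\}}.\tag{17}$$

Let $y\in Z_b$. By reflection symmetry, Lemma 7 and (7),
$$\begin{aligned}\mathbb P_y(\tau_{Z_b}>t)-\chi_t(y)&\le2\,\mathbb P_y(\sigma_{y_1+L}\le t<\tau_{Z_b})\\&\le Cb^{d-1}\int_0^t\Psi(s/b^\alpha)e^{-\lambda_\rho(t-s)}\,ds\int_0^\infty\frac{1+(b/v)^{\alpha/2}}{(L+v)^{d+\alpha}}\,dv\\&\le C_\theta\,(b/\rho)^\kappa\,(1+t/b^\alpha)^{d+4}e^{-\lambda_\rho t}\\&\le C_\theta\,\Theta(\rho)\,e^{-\lambda_{2\rho}t}.\end{aligned}$$
The third line uses $b/L\le C_\theta$. The last line uses (10) and the bound $\sup_{u\ge0}(1+u)^{d+4}e^{-cu/\Lambda}\le C\Lambda^{d+4}$ for $\Lambda\ge1$.

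Multiply by $w_M(y)^j$ and integrate over $\tilde y\in b\Omega$ and $y_1=\theta\rho$. By (7) and (11),
$$\int w_M^j\,\chi_t\ge\theta^{1-j(d+\alpha)}(1-C_\theta\varepsilon_M)\,H_j(M,t).\tag{18}$$

### 5.4. Conclusion

*Proof of Proposition 8.* By (17), $F_2(M,t)\ge\langle w_M,\psi_t\rangle$ and
$$\|P_tw_M-\Phi_t\mathbf 1_{\{y_1>M\}}\|_{L^1}\le F_1(M,t)+H_1(M,t)-2\int\psi_t.$$
Apply (16) and (18), choosing first $\theta$ close to $1$ and then $M$ large. ∎

*Proof of Theorem 2.* By (16) and (H), for large $M$,
$$\langle w_M,V\rangle=\int_0^\infty F_1(M,t)\,dt\le C\int_M^\infty\Big(\frac{f(r)}r\Big)^\kappa\frac{dr}r\le C\varepsilon_M.$$
So $V$ is finite somewhere, and hence everywhere by Theorem 3(a). Moreover $c_{w_M}\to1$ as $M\to\infty$.

Given $\varepsilon>0$, fix $M$ so large that Proposition 8 holds and $c_{w_M}\ge1-\varepsilon$. Theorem 3(b) with $w=w_M$, together with (9), gives
$$\limsup_{t\to\infty}\frac{\|p^D_t(x,\cdot)-V(x)\Phi_t\|_{L^1}}{H_1(t)}\le2\varepsilon V(x),$$
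$$\limsup_{t\to\infty}\Big|\frac{p^D_t(x,y)}{V(x)V(y)H_2(t)}-1\Big|\le3\varepsilon.$$
Let $\varepsilon\to0$. The asymptotics of $\mathbb P_x(\tau>t)=\int p_t^D(x,y)\,dy$ follows from the $L^1$ statement. ∎

## 6. Proof of Theorem 1 and further examples

*Proof of Theorem 1.* For $f(r)=r^\beta$, the function $\Lambda$ is constant and (H) holds. We have
$$-j(d+\alpha)+\beta(d-1)=-\alpha\beta p_{j-1}-1.$$
The substitution $s=tr^{-\alpha\beta}$ therefore gives
$$t^{p_{j-1}}H_j(t)\to\frac{A^j}{\alpha\beta}\int_0^\infty s^{p_{j-1}-1}Q(s)\,ds=\frac{A^j}{\alpha\beta p_{j-1}}\int_\Omega\mathbb E_z\eta^{p_{j-1}}\,dz.$$
Theorem 2 now gives both asymptotic formulas. The statement about moments follows from $\mathbb E_x\tau^p=\int_0^\infty pt^{p-1}\mathbb P_x(\tau>t)\,dt$.

Under the change of variables $y=(t^{1/(\alpha\beta)}u_1,\ t^{1/\alpha}\tilde u)$, the measure $t^{p_0}\Phi_t(y)\,dy$ becomes
$$A\,u_1^{-d-\alpha}\,q(u_1^{-\alpha\beta},u_1^{-\beta}\tilde u)\,\mathbf 1_{\{u_1>r_0t^{-1/(\alpha\beta)}\}}\,du.$$
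These measures increase to a measure of total mass $K$. The $L^1$ statement of Theorem 2 then gives convergence in total variation. ∎

Theorem 2 also gives exact tails for power-logarithmic profiles of the kind studied in [11].

**Corollary 9.** *Let $D$ be a horn with cross-section $\Omega$, and let $x\in D$.*

*(a) Let $f(r)/(r^\beta\log^\gamma r)\to1$, where either $0<\beta<1$ and $\gamma\in\mathbb R$, or $\beta=1$ and $\gamma<-1/\kappa$. With $p_0$ and $K$ given by the formulas above,*
$$\mathbb P_x(\tau>t)\sim K\,V(x)\,t^{-p_0}\Big(\frac{\log t}{\alpha\beta}\Big)^{\gamma\kappa/\beta}.$$

*(b) Let $f(r)=(\log r)^\gamma$ with $\gamma>0$, and put $u_t=(\alpha\gamma\lambda t/\kappa)^{1/(1+\alpha\gamma)}$. Then*
$$\mathbb P_x(\tau>t)\sim V(x)\,A\,\|\varphi\|_1^2\sqrt{\frac{2\pi}{\kappa(1+\alpha\gamma)}}\;u_t^{\gamma(d-1)+1/2}\exp\Big(-\kappa\Big(1+\frac1{\alpha\gamma}\Big)u_t\Big).$$

*Proof.* In (a), $\Lambda$ is bounded. In (b), $\Lambda(r)=O(\log r)$. So (H) holds in both cases, and it remains to evaluate $H_1$.

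(a) Let $R=f^{-1}(t^{1/\alpha})$ and substitute $r=Ru$. Then $f(Ru)/f(R)\to u^\beta$. Potter's bounds and the exponential decay of $Q$ justify dominated convergence, which gives $H_1(t)\sim Kt^{(d-1)/\alpha}R^{-\kappa}$. Finally,
$$R\sim t^{1/(\alpha\beta)}\big(\log t/(\alpha\beta)\big)^{-\gamma/\beta}.$$

(b) Substitute $r=\exp(u_tv)$ and write $Q^*(s)=e^{\lambda s}Q(s)$. Then
$$H_1(t)=A\,u_t^{\gamma(d-1)+1}\int_{(\log r_0)/u_t}^\infty v^{\gamma(d-1)}\,Q^*\Big(\frac{\kappa u_t}{\alpha\gamma\lambda}v^{-\alpha\gamma}\Big)\exp\Big(-\kappa u_t\Big(v+\frac{v^{-\alpha\gamma}}{\alpha\gamma}\Big)\Big)\,dv.$$
By (F2), $Q^*$ is bounded and tends to $\|\varphi\|_1^2$. The function $v+v^{-\alpha\gamma}/(\alpha\gamma)$ has its unique minimum at $v=1$, with second derivative $1+\alpha\gamma$ there. Laplace's method gives the formula. ∎
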